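\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\As}{\mathrm{As}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

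\begin{document}

\title[Non-vanishing of $L(1/2,\As(f))$]{On the Non-vanishing of $L(1/2,\As(f))$\\ over the Gaussian Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ range over the Hecke--Maass cusp forms on the Picard manifold, ordered by Laplace eigenvalue. We prove that the central Asai $L$-value $L(1/2,\As(f))$ is non-zero for at least $7/8$ of these forms, in natural density. The proof rests on an asymptotic formula for the second moment with twists almost as large as the conductor. With a zero-free half-plane for Dirichlet $L$-functions, as in a recent preprint of OpenAI, we take the twists beyond the conductor and obtain a proportion strictly greater than $7/8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\BF=\BQ(i)$ and $\SO=\BZ[i]$. Let $\SB$ be an orthonormal basis of Hecke--Maass cusp forms on the Picard manifold $\mathrm{PSL}_2(\SO)\backslash\mathbf{H}^3$. For $f\in\SB$, write $1+t_f^2$ ($t_f>0$) for its Laplace eigenvalue, $\lambda_f(\nu)$ for its Hecke eigenvalues, and $\omega_f$ for its harmonic weight. The Asai $L$-function of $f$ is
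\[
L(s,\As(f))=\zeta(2s)\sum_{n\in\BZ_+}\lambda_f(n)n^{-s},\qquad(\Re(s)>2).
\]
Series of this kind were introduced for Hilbert modular forms by Asai \cite{Asai} in 1977. By the works of Ramakrishnan \cite{Ra} and Krishnamurthy \cite{Kr}, they are automorphic $L$-functions on $\mathrm{GL}_4$ over $\BQ$. The root number of $L(s,\As(f))$ is always $+1$, and its analytic conductor at the center is of size $t_f^2$. In analogy with Chowla's conjecture, one expects $L(1/2,\As(f))\neq0$ for almost all $f$.

Central Asai $L$-values have so far been studied on average over real quadratic fields. For Hilbert cusp forms of parallel weight $k$, Luo \cite{Luo} obtained the mean Lindel\"of bound for the second moment. Li and Qi \cite{LQ2} refined it to an asymptotic formula with relative error $O(k^{-1/2+\ve})$. They identified the symmetry type as symplectic and deduced non-vanishing for a harmonic proportion $(3-\ve)/\log k$ of the forms. We have not found a positive proportion in the literature for any quadratic field, nor any moment asymptotic in the imaginary case.

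The classical benchmark for a symplectic family is Soundararajan's proportion $7/8$ for quadratic Dirichlet $L$-functions \cite{So}. For symmetric squares in the weight aspect, Khan \cite{Kh} obtained $19/27$. For the standard $L$-functions of Maass forms over imaginary quadratic fields, Liu and Qi \cite{LiuQi} obtained $33\%$.

\subsection{Main Results}
Define
\[
p_{\As}=\liminf_{T\to\infty}\frac{\#\{f\in\SB:t_f\leqslant T,\ L(1/2,\As(f))\neq0\}}{\#\{f\in\SB:t_f\leqslant T\}}.
\]

\begin{theorem}\label{thm1}
We have $p_{\As}\geqslant7/8$.
\end{theorem}

To go further we use the following statement.
\begin{itemize}
\item[(Z)] There is $\varTheta<1$ such that no Dirichlet $L$-function vanishes for $\Re(s)>\varTheta$.
\end{itemize}

\begin{theorem}\label{thm2}
Statement {\rm(Z)} implies that $p_{\As}>7/8$.
\end{theorem}

\begin{remark}
Statement (Z), with $\varTheta=7/8$, is part of the main theorem of the preprint \cite{OAI}; the coincidence of the two constants is accidental. We keep the theorems separate because Theorems \ref{thm1} and \ref{thm3} do not depend on \cite{OAI}. The gain in Theorem \ref{thm2} is small and we have not computed it. The expected value $p_{\As}=1$ remains open.
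\end{remark}

For a fixed $w\in C_c^\infty(\BR_+)$, consider the harmonic average
\[
\SA_w[X]=\frac1{T^3}\sum_{f\in\SB}\omega_f\,w(t_f/T)X_f.
\]
Inside $\SA_w$ we drop the subscript $f$ and abbreviate $L(1/2,\As(f))$ to $L$. The main input for Theorem \ref{thm1} is a twisted second moment.

\begin{theorem}\label{thm3}
Let $\nu\in\SO$ have $|\nu|\in\BZ_+$, and suppose that $\nu$ divides a positive integer not exceeding $T^{2-\ve}$. Then
\[
\SA_w\big[\lambda(\nu)L^2\big]=\SM_2(\nu)+O_{w,\ve}(1/T),
\]
where $\SM_2(\nu)$, defined in \eqref{eq:M}, is the main term given by the recipe of \cite{CFKRS}.
\end{theorem}

\subsection{Remarks on the Proofs}
A mollifier of length $T^\varDelta$ yields the proportion $1-(1+\varDelta)^{-3}$, as in \cite{So}. Theorem \ref{thm3} permits every $\varDelta<1$.

The spectral average of the Bessel kernel in the Kuznetsov formula is an integral of $J_0$, and it confines the moduli $c$ to a thin sector. Localizations of this kind are known over imaginary quadratic fields \cite{BF,LiuQi}. Over real quadratic fields, Li and Qi \cite[\S4]{LQ1} derive one from a similar $J_0$-integral for Bessel products summed over the weight. In the range of Theorem \ref{thm3}, the relevant part of the sector contains no lattice points off its axis, so after a rotation the moduli are rational integers. They contribute only polar terms. We identify these by the functional equation, with no local calculation.

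For $\varDelta>1$, non-real moduli and dual sums appear. The dual sums count matrices over $\SO$ of given determinant. Once the imaginary part of the matrix is fixed, the twist is represented by a ternary quadratic form, and the M\"obius function in the mollifier gives cancellation. This is where (Z) is used.

\subsection*{Notation}
We fix a small $\eta>0$ and let $T\to\infty$. The relation $X\lle Y$ means $X\ll T^{B\eta}Y$ for an absolute constant $B$. A quantity is negligible if it is $O_A(T^{-A})$ for all $A$. Implied constants may depend on $\eta$, $\ve$, and the fixed test functions. We write $e(x)=\exp(2\pi ix)$ and $\widetilde w(s)=\int_0^\infty w(x)x^{s-1}\nd x$. A sum over $(\delta)$ is a sum over non-zero ideals of $\SO$.

\section{Preliminaries}

\subsection{Basic Definitions}
Put $\psi(z)=e(\Im z)$. For $c\in\SO\smallsetminus\{0\}$ define
\[
S_\nu(m,n;c)=\sum_{\substack{a,d\ (\mathrm{mod}\,c)\\ ad\equiv\nu\ (\mathrm{mod}\,c)}}\psi\Big(\frac{ma+nd}c\Big),\qquad S(m,n;c)=S_1(m,n;c).
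\]
The Weil bound \cite{BMi} states that $S(m,n;c)\ll|c|^{1+\ve}|(m,n,c)|$. If we sort $a$ according to $(a,c)=(\delta)$ and then sum over $d$, we obtain Selberg's identity
\begin{equation}\label{eq:Selberg}
S_\nu(m,n;c)=\sum_{(\delta)|(n,\nu,c)}|\delta|^2S(m,n\nu/\delta^2;c/\delta).
\end{equation}
In particular,
\begin{equation}\label{eq:Weil}
S_\nu(m,n;c)\ll|c|^{1+\ve}|(m,c)|\,|(n,c)|.
\end{equation}

We call $\nu\in\SO$ \emph{admissible} if $|\nu|\in\BZ_+$. We call $\varrho\in\SO$ \emph{primitive} if its real and imaginary parts are coprime.

\begin{lem}\label{lem:adm}
For admissible $\nu$ there is a primitive $\varrho$, unique up to sign, such that $\ell=\ell(\nu)=\varrho^2\nu$ is a positive integer. We have $\ell=|\varrho|^2|\nu|$ and $|\varrho|^4\leqslant2\ell$. If $\nu$ divides $N\in\BZ_+$, then $\ell\leqslant2N$.
\end{lem}

\begin{proof}
Take $\varrho$ to be a rational multiple of $|\nu|+\bar\nu$, or $\varrho=i$ if $\nu<0$. The largest rational integer dividing $\varrho^2$ is $1$ or $2$. The two inequalities now follow from $\ell\bar\varrho^2/|\varrho|^4=\nu\in\SO$ and $N\varrho^2/\ell=N/\nu\in\SO$.
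\end{proof}

Multiplying $\nu$ by $l\in\BZ_+$ preserves $\varrho$ and multiplies $\ell$ by $l$.

\subsection{Asai $L$-functions}
Every $f\in\SB$ has the expansion
\[
f(z+yj)=\rho_f\sum_{\nu\neq0}\lambda_f(\nu)\,yK_{it_f}(2\pi|\nu|y)\,e(\Re(\nu z)).
\]
There are no exceptional eigenvalues \cite{EGM}. The $\lambda_f(\nu)$ are real and $O(|\nu|^{1+\ve})$, with $\lambda_f(-\nu)=\lambda_f(\nu)$, $\lambda_f(i)=\pm1$, and
\begin{equation}\label{eq:Hecke}
\lambda_f(\nu_1)\lambda_f(\nu_2)=\sum_{(\delta)|(\nu_1,\nu_2)}\lambda_f(\nu_1\nu_2/\delta^2).
\end{equation}

The restriction of $f$ to $z\in\BR$ is $\mathrm{SL}_2(\BZ)$-invariant and of rapid decay. Its constant term is made up of the terms with $\nu\in i\BZ$. By unfolding, its integral against the completed Eisenstein series for $\mathrm{SL}_2(\BZ)$ is a non-zero multiple of
\[
\pi^{-2s}\Gamma(s)\Gamma\Big(\frac{s+it_f}2\Big)\Gamma\Big(\frac{s-it_f}2\Big)L(s,\As(f)).
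\]
Let $\gamma_f(u)$ be this gamma factor at $s=1/2+u$ divided by its value at $s=1/2$. Then
\[
\Lambda_f(u)=\gamma_f(u)L(1/2+u,\As(f))
\]
is even, and is holomorphic apart from possible simple poles at $u=\pm1/2$. Stirling's formula gives an asymptotic expansion
\begin{equation}\label{eq:Stirling}
\gamma_f(u)\sim\gamma(u)\,t_f^u\Big(1+\sum_{j\geqslant1}\frac{P_j(u)}{t_f^{2j}}\Big),\qquad\gamma(u)=\frac{\Gamma(1/2+u)}{\sqrt\pi\,(2\pi^2)^u},
\end{equation}
with polynomials $P_j$.

\subsection{The Sato--Tate Model}\label{sec:model}
A \emph{Hecke polynomial} $X$ is a finite real combination of symbols $\lambda(\nu)=\lambda(-\nu)$, multiplied according to \eqref{eq:Hecke}. It is \emph{admissible} if only admissible $\nu$ occur; this property is preserved by products. Let $\BE[X]$ be the coefficient of $\lambda(1)$.

Then $\BE$ is the expectation in the model in which $\lambda(i)$ is a uniform sign, the values of $\lambda$ at fixed generators of the prime ideals are Sato--Tate distributed, and all these variables are independent. In this model the factors
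\[
L_p(s)=(1-p^{-2s})^{-1}\sum_{k\geqslant0}\lambda(p^k)p^{-ks}
\]
are independent for distinct rational primes $p$. Summing the geometric series shows that $L_p(s)^{-1}$ is a polynomial in $p^{-s}$ with roots on the unit circle. Its coefficients are admissible Hecke polynomials.

Write $L(s)=\prod_pL_p(s)$. For $\Re(\alpha)$ and $\Re(\beta)$ large, we have
\begin{align*}
Z_X(\alpha)&:=\BE[XL(1/2+\alpha)]=\zeta(1+2\alpha)B_X(\alpha),\\
Z_X(\alpha,\beta)&:=\BE[XL(1/2+\alpha)L(1/2+\beta)]\\
&\phantom{:}=\zeta(1+2\alpha)\zeta(1+2\beta)\zeta(1+\alpha+\beta)B_X(\alpha,\beta).
\end{align*}
Here $B_X$ is linear in $X$. For $X=\lambda(\nu)$ with $\nu$ admissible, we use the subscript $\nu$ and have
\begin{equation}\label{eq:B}
B_\nu(\alpha)=\frac{\mathbf 1_{\nu\in\BZ}}{|\nu|^{1/2+\alpha}},\qquad
B_\nu(\alpha,\beta)=\sum_{k\in\BZ_+:\,k\bar\varrho|\nu}\Big(\frac{|\nu|}k\Big)^{-1/2-\alpha}\big(k|\varrho|^2\big)^{-1/2-\beta}.
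\end{equation}
Indeed, $\BE[\lambda(\nu)\lambda(m)\lambda(n)]$ counts the $(\delta)|(n,\nu)$ with $m=\pm n\nu/\delta^2$. This equation forces $(\delta)=(k\bar\varrho)$, and then the pair $m,n$ is a multiple of the pair $|\nu|/k$, $k|\varrho|^2$.

Finally, set
\begin{align*}
R_X(\alpha)&=T^\alpha\widetilde w(3+\alpha)\gamma(\alpha)Z_X(\alpha),\\
R_X(\alpha,\beta)&=T^{\alpha+\beta}\widetilde w(3+\alpha+\beta)\gamma(\alpha)\gamma(\beta)Z_X(\alpha,\beta),
\end{align*}
and
\begin{equation}\label{eq:M}
\SM_1(X)=\sum_\pm R_X(\pm\alpha)\Big|_{\alpha=0},\qquad
\SM_2(X)=\sum_{\pm,\pm}R_X(\pm\alpha,\pm\beta)\Big|_{\alpha=\beta=0},
\end{equation}
with four terms in the last sum. Since $R_X(\alpha,\beta)$ is symmetric, the poles cancel in pairs, and both sums are holomorphic near the origin.

\subsection{The Bessel Integral}
Define
\begin{equation}\label{eq:H}
\begin{split}
g_w(s)&=\int_\BR x^2w(|x|)\exp(2ixs)\,\nd x,\\
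H_w(z)&=\int_\BR g_w(s)J_0\Big(2\sqrt{|z|^2\sinh^2(s/T)+(\Im z)^2}\Big)\nd s,\\
\varPhi_w(v)&=2\int_0^{\pi/2}(v\sin\phi)^2w(v\sin\phi)\,\nd\phi.
\end{split}
\end{equation}
The function $\varPhi_w$ is supported on $v\gg1$, and $v^j\varPhi_w^{(j)}(v)\ll1/v$. Here and below, the estimates depend on $w$ only through its support and finitely many derivatives.

\begin{lem}\label{lem:H}
{\rm(1)} We have $H_w(z)\ll1$, and $H_w(z)$ is negligible unless
\[
|z|\geqslant T^{1-\eta},\qquad|\Im(1/z)|\leqslant T^{-2+2\eta}.
\]

{\rm(2)} For real $x$ with $0<x\lle T^2$, we have $H_w(x)-\varPhi_w(x/T)\lle T^{-3/2}$.
\end{lem}

\begin{proof}
Let $F(s)$ be the $J_0$-factor in \eqref{eq:H}. It is entire in $s$ and bounded by $1$ on $\BR$. For real $y$ and complex $v$ we have
\[
\big|J_0\big(2\sqrt{y^2+v}\big)\big|\leqslant\exp\big(2\big|\Im\sqrt{y^2+v}\big|\big)\leqslant\exp\big(2\min\big\{\sqrt{|v|},|v/y|\big\}\big).
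\]
Hence, if either inequality in (1) fails, $F$ is bounded on the complex disc $|s|\leqslant T^\eta$. It then differs from its Taylor polynomial of degree less than $J$ by $O_J(|s/T^\eta|^J)$ on all of $\BR$. Every moment of the Schwartz function $g_w$ vanishes, so (1) follows.

For (2), truncate at $|s|=T^\eta$. As $J_0'(v)\ll v^{-1/2}$, replacing $\sinh(s/T)$ by $s/T$ costs $O((x/T)^{1/2}|s|^{5/2}T^{-2})$. Bessel's integral for $J_0$ and Fourier inversion give $\int g_w(s)J_0(2vs)\nd s=\varPhi_w(v)$.
\end{proof}

\subsection{Kuznetsov Formula for the Picard Group}
Let $\tau_{it}(\nu)=\sum_{(\delta)|\nu}|\delta^2/\nu|^{it}$. The weights $\omega_f$ and $\omega(t)$ are fixed positive multiples of $1/L(1,\Ad f)$ and $1/|\zeta_\BF(1+it)|^2$, so that $\omega(t)\ll(1+|t|)^\ve$.

We use the spherical case of the formula of Bruggeman and Motohashi \cite[Theorem 10.1]{BMo}, with the kernel written as in \cite[Theorem 12.1]{BMo} and with $c$ changed into $ic$. For $h$ even, entire, and rapidly decaying in horizontal strips, it asserts that
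\begin{align*}
&\sum_f\omega_fh(t_f)\lambda_f(\nu_1)\lambda_f(\nu_2)+\int_\BR\omega(t)h(t)\tau_{it}(\nu_1)\tau_{it}(\nu_2)\nd t
=\mathbf 1_{\nu_1=\pm\nu_2}\int_0^\infty h(t)t^2\nd t\\
&\quad+\kappa\sum_{c\neq0}\frac{S(\nu_1,\nu_2;c)}{|c|^2}\iint_{\BR^2}h(t)t^2e^{2its}J_0\Big(2\sqrt{|z|^2\sinh^2s+(\Im z)^2}\Big)\nd t\,\nd s.
\end{align*}
Here $z=2\pi\sqrt{\nu_1\nu_2}/c$, and $\kappa$ is an absolute constant whose value will not be needed.

\begin{lem}\label{lem:Kuz}
For $|\nu_1\nu_2|\leqslant T^{10}$, up to a negligible error,
\begin{align*}
\SA_w[\lambda(\nu_1)\lambda(\nu_2)]={}&\mathbf 1_{\nu_1=\pm\nu_2}\widetilde w(3)-\frac1{T^3}\int_\BR\omega(t)w(|t|/T)\tau_{it}(\nu_1)\tau_{it}(\nu_2)\nd t\\
&+\frac\kappa T\sum_{0<|c|\leqslant T^{10}}\frac{S(\nu_1,\nu_2;c)}{|c|^2}H_w\Big(\frac{2\pi\sqrt{\nu_1\nu_2}}c\Big).
\end{align*}
\end{lem}

\begin{proof}
Define $h$ by multiplying the Fourier transform of $w(|t|/T)$ by a fixed even function in $C_c^\infty(\BR)$ equal to $1$ near $0$. Then $h$ is allowed in the formula, and $h(t)-w(|t|/T)\ll(T+|t|)^{-A}$ on $\BR$. The resulting kernel differs negligibly from $H_w$, uniformly in $z$. It is also $O(|z|^2)$ for $|z|\leqslant1$, because the Fourier transform of $t^2h(t)$ has compact support and integral zero. Thus it is $O(T^{-A}|z|^{3/2})$ when $|c|>T^{10}$, and the Weil bound shows that these terms are negligible.
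\end{proof}

\begin{coro}\label{cor:orth}
For $|\nu_1\nu_2|\lle T^4$ we have
\[
\SA_w[\lambda(\nu_1)\lambda(\nu_2)]-\mathbf 1_{\nu_1=\pm\nu_2}\widetilde w(3)\lle|(\nu_1,\nu_2)|/T.
\]
\end{coro}

\begin{proof}
The Eisenstein term is $\lle T^{-2}$. By Lemma \ref{lem:H} (1), $c$ may be confined to a strip of width $\lle1$, over which $\sum1/|c|\lle1$. Now apply the Weil bound.
\end{proof}

\subsection{A Summation Formula of Vorono\"i Type}

\begin{lem}\label{lem:Vor}
Let $\SP\subset\BQ^2$ be a multiset which is invariant under negation and under translation by $\BZ^2$, and finite modulo $\BZ^2$. For $\alpha,\beta\in i\BR$ put
\[
a(m,n)=\sum_{(u,v)\in\SP/\BZ^2}e(mu+nv),\qquad\mathcal D(s)=\sum_{m,n\geqslant1}\frac{a(m,n)}{m^{s+\alpha}n^{s+\beta}}.
\]
Then $\mathcal D(s)$ is holomorphic except possibly at $1-\alpha$ and $1-\beta$. It is entire if $uv\neq0$ throughout $\SP$. For a Schwartz function $\varPsi$ on $\BR_+$ vanishing near $0$, and any $\sigma<1$,
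\begin{align*}
\sum_{m,n\geqslant1}\frac{a(m,n)\varPsi(mn)}{m^\alpha n^\beta}={}&\sum\operatorname{Res}\big(\widetilde\varPsi\mathcal D\big)\\
&+\sum_{\substack{(u,v)\in\SP\\uv\neq0}}\frac{|u|^\alpha|v|^\beta}{2\pi i}\int_{(\sigma)}\widetilde\varPsi(s)\varGamma_{\operatorname{sgn}(uv)}(s)|uv|^{s-1}\nd s,
\end{align*}
where $\varGamma_\pm(s)$ are holomorphic for $\Re(s)<1$ and of polynomial growth on vertical lines. For $\alpha=\beta=0$, the term indexed by $(u,v)$ is $\int_0^\infty\varPsi(y)\SK(uvy)\nd y$, where
\[
\SK(x)=-\pi Y_0(4\pi\sqrt x),\qquad\SK(-x)=2K_0(4\pi\sqrt x),\qquad(x>0).
\]
\end{lem}

\begin{proof}
The series $\sum_me(mu)m^{-s}$ is entire for $u\notin\BZ$. For $\Re(s)<0$ and any $u$, by Hurwitz's formula it equals
\[
(2\pi)^{s-1}\Gamma(1-s)\sum_{0\neq u'\in u+\BZ}|u'|^{s-1}e\big(\operatorname{sgn}(u')(1-s)/4\big).
\]
Apply Mellin inversion, move the contour to the left, and pair $(u,v)$ with $(-u,-v)$. This gives the formula, with $\varGamma_\pm(s)$ equal to $(2\pi)^{2s+\alpha+\beta-2}\Gamma(1-s-\alpha)\Gamma(1-s-\beta)$ times $\cos(\pi(2-2s-\alpha-\beta)/2)$ or $\cos(\pi(\alpha-\beta)/2)$ respectively. For $\alpha=\beta=0$ these are the Mellin transforms of the classical Vorono\"i kernels.
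\end{proof}

We refer to the two parts of this formula as the polar terms and the dual terms.

\section{Initial Reductions}\label{sec:red}

In \S\S\ref{sec:red}--\ref{sec:nonreal}, $\nu$ is admissible, $\varrho$ and $\ell$ are as in Lemma \ref{lem:adm}, and $\ell\leqslant T^{2+\eta}$.

\subsection{Set-up}
Let $\alpha,\beta\in i\BR$ with $|\alpha|,|\beta|\leqslant1/10$, and consider
\[
I(\alpha,\beta)=\SA_w[\lambda(\nu)\Lambda(\alpha)\Lambda(\beta)].
\]
With
\[
G(u)=\exp(u^2)\prod_\pm\Big(1-\frac{u^2}{(1/2\pm\alpha)^2}\Big)\Big(1-\frac{u^2}{(1/2\pm\beta)^2}\Big),
\]
the functional equation gives
\[
\Lambda_f(\alpha)\Lambda_f(\beta)=\sum_\pm\frac1{2\pi i}\int_{(3)}\Lambda_f(u\pm\alpha)\Lambda_f(u\pm\beta)G(u)\frac{\nd u}u.
\]
Define
\[
V(y)=\frac1{2\pi i}\int_{(3)}\gamma(\alpha+u)\gamma(\beta+u)\zeta(1+2\alpha+2u)\zeta(1+2\beta+2u)G(u)y^{-u}\frac{\nd u}u
\]
and $w_y(x)=w(x)x^{\alpha+\beta}V(y/x^2)$. We have $y^jV^{(j)}(y)\ll y^{-\eta}(1+y)^{-A}$. The functions \eqref{eq:H} attached to $w_y$ will be denoted by $g_y$, $H_y$, $\varPhi_y$.

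By \eqref{eq:Hecke}, the leading term of \eqref{eq:Stirling} contributes $J(\alpha,\beta)+J(-\alpha,-\beta)$ to $I(\alpha,\beta)$, where
\[
J(\alpha,\beta)=T^{\alpha+\beta}\sum_{m,n\geqslant1}\ \sum_{(\delta)|(n,\nu)}\frac{\SA_{w_y}[\lambda(m)\lambda(n\nu/\delta^2)]}{m^{1/2+\alpha}n^{1/2+\beta}},\qquad y=\frac{mn}{T^2}.
\]
The terms with $y>T^\eta$ are negligible, and Corollary \ref{cor:orth} gives $J(\alpha,\beta)\lle1$. The later terms of \eqref{eq:Stirling} produce sums of the same shape multiplied by $T^{-2j}$, so they contribute $\lle T^{-2}$. After sufficiently many terms, the remainder is $O(T^{-2})$ by trivial estimation.

\subsection{Application of the Kuznetsov Formula}\label{sec:Kuz}
We apply Lemma \ref{lem:Kuz} to $J(\alpha,\beta)$. The $\tau_{it}$ also satisfy \eqref{eq:Hecke}, and
\[
\zeta(2s)\sum_{n\geqslant1}\tau_{it}(n)n^{-s}=\zeta_\BF(s)\zeta(s+it)\zeta(s-it).
\]
In the Eisenstein part we may therefore reassemble the $u$-integral and move it to $\Re(u)=\eta$. The poles on the way are either cancelled by $G$ or have negligible residues. Weyl's bound for $\zeta(s)$ shows that this part is $\lle T^{-4/3}$.

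The diagonal part is
\[
D(\alpha,\beta)=\frac1{2\pi i}\int_{(3)}R_\nu(\alpha+u,\beta+u)G(u)\frac{\nd u}u.
\]
Move the contour to $\Re(u)=-1$, and call the new integral $D^\flat(\alpha,\beta)$. As $G$ cancels the poles of the gamma factors, we only cross $u=0$, $-\alpha$, $-\beta$, $-(\alpha+\beta)/2$. By \eqref{eq:B},
\begin{equation}\label{eq:Dflat}
D^\flat(\alpha,\beta)\ll\frac{\ell^{1/2+\ve}}{T^2},\qquad
D^\flat(0,0)=\frac{\#\{k\in\BZ_+:k\bar\varrho|\nu\}}{\sqrt\ell}D_0\Big(\frac\ell{T^2}\Big),
\end{equation}
where $D_0(y)\ll y$ and $D_0'(y)\ll1$.

In the off-diagonal part we combine the $\delta$-sum by \eqref{eq:Selberg} and multiply the modulus by $\varrho$. The result is
\begin{equation}\label{eq:P}
P(\alpha,\beta)=\kappa T^{\alpha+\beta-1}\sum_{0\neq c\in\varrho\SO}\frac{|\varrho|^2}{|c|^2}\sum_{m,n}\frac{S_\nu(m,n;c/\varrho)}{m^{1/2+\alpha}n^{1/2+\beta}}H_y\Big(\frac{2\pi T\sqrt{y\ell}}c\Big),
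\end{equation}
with the truncations specified next.

\subsection{Truncation and Partition}
Write $c=c_1+ic_2$ and $q=|c|^2$. By Lemma \ref{lem:H} (1), a term of \eqref{eq:P} is negligible unless $y\leqslant T^\eta$ and
\begin{equation}\label{eq:range}
|c|\ll\sqrt{y\ell}\,T^\eta,\qquad|c_2|\ll\sqrt{y\ell}\,T^{-1+2\eta}.
\end{equation}
We may thus restrict to $|c_1|\leqslant T^{1+4\eta}$ and $|c_2|\leqslant T^{4\eta}$. Write $P=P^0+P^1$ according as $c_2=0$ or $c_2\neq0$. Since $c_2$ is an integer,
\begin{equation}\label{eq:P1=0}
P^1(\alpha,\beta)\text{ is negligible if }\ell\leqslant T^{2-10\eta}.
\end{equation}

\subsection{Matrices of Determinant $\ell$}\label{sec:matrices}
For given $c$, consider the matrices
\begin{equation}\label{eq:matrix}
\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}a_1&b_1\\c_1&d_1\end{pmatrix}+i\begin{pmatrix}a_2&b_2\\c_2&d_2\end{pmatrix}\in\varrho\,\mathrm M_2(\SO),\qquad ad-bc=\ell.
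\end{equation}
Two of them are in the same \emph{class} if their entries $a$ and $d$ agree modulo $c\BZ$. Let $\SP_c$ be the multiset of points
\[
(u,v)=(\Im(a/c),\Im(d/c))=(m'/q,n'/q),
\]
one for each class. Then $S_\nu(m,n;c/\varrho)$ is the coefficient $a(m,n)$ attached to $\SP_c$ in Lemma \ref{lem:Vor}. Here
\[
m'=a_2c_1-a_1c_2,\qquad n'=d_2c_1-d_1c_2.
\]
Put $r=a_2d_2-b_2c_2$. The determinant condition reads
\begin{equation}\label{eq:det}
a_1d_2+a_2d_1=b_1c_2+b_2c_1,\qquad a_1d_1-b_1c_1=\ell+r.
\end{equation}
Substituting these relations in the product $m'n'$, we find
\begin{equation}\label{eq:key}
m'n'=\ell c_2^2+rq.
\end{equation}

\subsection{Reductions}\label{sec:reductions}
Let $\varPi$ be the product of the primes up to a fixed $y_0\geqslant2$. Let $0<\varDelta\leqslant1+\eta/3$, and fix a real $\varphi\in C_c^\infty(\BR)$ vanishing on $[\varDelta,\infty)$. Put $\varphi_T(l)=\varphi(\log l/\log T)$. For square-free $h$ prime to $\varPi$, define
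\[
\xi_h(l)=\mu(l)\mathbf 1_{(l,h\varPi)=1}\sum_{l_1l_2=l}\varphi_T(hl_1)\varphi_T(hl_2).
\]
Note that
\begin{equation}\label{eq:xi}
\sum_l|\xi_h(l)|/\sqrt l\lle T/h.
\end{equation}

\begin{proposition}\label{prop}
Let $E(\nu)=\SA_w[\lambda(\nu)L^2]-\SM_2(\nu)$.

{\rm(1)} If $\ell\leqslant T^{2-10\eta}$, then $E(\nu)\ll1/T$.

{\rm(2)} If $\ell\leqslant T^{2+\eta}$, then $E(\nu)\lle|\varrho|/T$.

{\rm(3)} Assume {\rm(Z)}, and let $\vartheta>0$ be as in Lemma \ref{lem:Mob}. Let $T^{10\eta}\leqslant Q\leqslant T^{1/10}$ and $h\leqslant Q$. Let $\nu_0$ be admissible and divide $h^2$ times a fixed power of $\varPi$. Then, with $\ell_0=\ell(\nu_0)$,
\begin{equation}\label{eq:prop3}
\sum_{\ell_0l>T^{2-10\eta}}\frac{\xi_h(l)}{\sqrt l}E(\nu_0l)\lle\frac1Q+\frac{Q^{O(1)}}{T^{\vartheta/2}},
\end{equation}
where the exponent $O(1)$ is absolute.
\end{proposition}

Theorem \ref{thm3} follows from (1) and Lemma \ref{lem:adm}. In the setting of (3), the same lemma gives
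\begin{equation}\label{eq:sizes}
\ell_0\ll h^2,\qquad|\varrho|^2\ll Q,\qquad\ell=\ell_0l\leqslant T^{2+\eta},\qquad1/\sqrt l\lle Q/T.
\end{equation}

\section{The Main Term}

\subsection{Application of the Summation Formula}
The moduli in $P^0$ are the non-zero integers $c\in|\varrho|^2\BZ$. By Lemma \ref{lem:H} (2) and \eqref{eq:Weil}, we may replace the kernel in \eqref{eq:P} by
\[
\varPsi_c(y)=\varPhi_y\big(2\pi\sqrt{y\ell}/|c|\big),
\]
with a total error $\lle T^{-3/2}$. The function $\varPsi_c$ does not depend on $T$. It is supported on $y\gg c^2/\ell$, and
\[
y^j\varPsi_c^{(j)}(y)\ll(c^2/\ell y)^{1/2}y^{-\eta}(1+y)^{-A}.
\]
Hence the truncations on $c$, $m$, $n$ may be removed. Moreover, for fixed $\sigma=\Re(s)\leqslant0$,
\begin{equation}\label{eq:Psi}
\widetilde\varPsi_c(s)\lle(c^2/\ell)^\sigma(1+c^2/\ell)^{-A}(1+|s|)^{-A},
\end{equation}
and the same holds after applying $\ell\,\partial/\partial\ell$.

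Now use Lemma \ref{lem:Vor} with $\varPsi(x)=\varPsi_c(x/T^2)/\sqrt x$, so that $\widetilde\varPsi(s)=T^{2s-1}\widetilde\varPsi_c(s-1/2)$. For $\alpha\neq\beta$, the polar terms of $P^0(\alpha,\beta)$ add up to
\begin{equation}\label{eq:polar}
C_1T^{\beta-\alpha}+C_2T^{\alpha-\beta},\qquad\text{with $C_1$, $C_2$ independent of $T$}.
\end{equation}
Their total is continuous in $(\alpha,\beta)$, including at $\alpha=\beta$. To see this, write the residues as an integral around both poles. On the contour $\mathcal D(s)$ grows polynomially in $c$, while $\widetilde\varPsi_c$ decays faster than any power of $c$.

In the dual terms we have $uv=r/c^2$ with $r=a_2d_2\neq0$. By \eqref{eq:Psi} their total is
\begin{equation}\label{eq:Pflat}
P^\flat(\alpha,\beta)=\frac1T\sum_{0\neq c\in|\varrho|^2\BZ}\frac{|\varrho|^2}{|c|}\sum_{\text{classes},\ r\neq0}\varOmega^0(\ell;c,a_2,d_2),
\end{equation}
where
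\begin{equation}\label{eq:Omega0}
\varOmega^0,\ \ \ell\frac{\partial\varOmega^0}{\partial\ell}\ \lle\ \Big(1+\frac{|r|T^2}\ell\Big)^{-A}\Big(1+\frac{c^2}\ell\Big)^{-A}.
\end{equation}
There are at most $c^2$ classes with given $c$, $a_2$, $d_2$. Thus $P^\flat$ is negligible if $\ell\leqslant T^{2-10\eta}$.

\subsection{Application of the Functional Equation}
Let $I^\sharp(\alpha,\beta)$ be the sum of the residues from $D(\alpha,\beta)$ and $D(-\alpha,-\beta)$ and of the polar terms of $P^0(\alpha,\beta)$ and $P^0(-\alpha,-\beta)$. It is defined for all $T>0$ and is continuous in $(\alpha,\beta)$.

\begin{lem}\label{lem:main}
We have $I^\sharp(\alpha,\beta)=\sum_{\pm,\pm}R_\nu(\pm\alpha,\pm\beta)$ for all $T>0$.
\end{lem}

\begin{proof}
By continuity we may assume $\alpha\beta(\alpha^2-\beta^2)\neq0$. The residues at $u=\mp(\alpha+\beta)/2$ from the two diagonal parts cancel, as $R_\nu$ is symmetric and $G(u)/u$ is odd. The remaining residues at $u\neq0$ have the shape \eqref{eq:polar}. Therefore
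\[
I^\sharp(\alpha,\beta)=R_\nu(\alpha,\beta)+R_\nu(-\alpha,-\beta)+CT^{\alpha-\beta}+C'T^{\beta-\alpha},
\]
with $C$, $C'$ independent of $T$.

Fix $\nu$, $\alpha$, $\beta$ and let $T\to\infty$. We have shown that $I-I^\sharp\to0$. Since $\Lambda_f$ is even, $I(\alpha,\beta)=I(\alpha,-\beta)$, and so $I^\sharp(\alpha,\beta)-I^\sharp(\alpha,-\beta)\to0$. This difference is a linear combination of the four distinct imaginary powers $T^{\pm\alpha\pm\beta}$, so it vanishes identically. Comparing coefficients gives $CT^{\alpha-\beta}=R_\nu(\alpha,-\beta)$ and $C'T^{\beta-\alpha}=R_\nu(-\alpha,\beta)$.
\end{proof}

\subsection{Conclusion}
From now on we take $\alpha=\beta=0$ in $D^\flat$, $P^\flat$, $P^1$. By Lemma \ref{lem:main},
\begin{equation}\label{eq:E}
E(\nu)-2\big(D^\flat+P^\flat+P^1\big)\lle T^{-4/3}.
\end{equation}
Proposition \ref{prop} (1) follows from \eqref{eq:Dflat}, \eqref{eq:P1=0}, and \eqref{eq:Omega0}.

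It remains to treat $T^{2-10\eta}<\ell\leqslant T^{2+\eta}$, which we assume in the next two sections. The error in \eqref{eq:E} is acceptable in (2), and in (3) by \eqref{eq:xi}. Also $D^\flat\lle1/T$. For $\nu=\nu_0l$ as in (3), the cardinality in \eqref{eq:Dflat} is $\tau(l)$ times the one for $\nu_0$, where $\tau$ is the divisor function. By Lemma \ref{lem:Mob} (2) and partial summation, $D^\flat$ contributes $\ll Q^{O(1)}T^{-\vartheta}$ to \eqref{eq:prop3}.

\section{Estimates for the Real Moduli}

By \eqref{eq:Omega0}, we may restrict \eqref{eq:Pflat} to $0<|r|\leqslant T^{2\eta}$ and $|c|\leqslant T^{1+\eta}$. Then $\ell+r\neq0$.

\subsection{Counting Classes}
From \eqref{eq:det} we get
\[
(a_1d_2)^2\equiv-r(\ell+r),\qquad a_2d_1\equiv-a_1d_2\pmod c.
\]
So the number of classes with given $c$, $a_2$, $d_2$ is $\lle(c,r(\ell+r))$. Write $c=|\varrho|^2k$. As $|\varrho|^2$ divides $\ell$, this greatest common divisor is at most $r^2(k,r(\ell+r))$. Summing it against $1/|k|$, we obtain
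\begin{equation}\label{eq:Pflat-triv}
P^\flat\lle1/T,
\end{equation}
even when every term is replaced by its absolute value.

\subsection{Summation over $l$}
Now let $\nu=\nu_0l$ as in Proposition \ref{prop} (3). We replace the sum over $a_1$ modulo $c$ by the sum over $a_1=j\in[1,TQ]$ with the weight $|c|/TQ$. Each class is then counted with weight $1+O(|c|/TQ)$. By \eqref{eq:xi} and \eqref{eq:Pflat-triv}, the error in \eqref{eq:prop3} is $\lle1/Q$.

Adding $c$ to $d$ adds $a_2$ to $b_2$, so we may normalize $d$ by $0\leqslant b_2<|a_2|$. Fix $a_2$, $b_2$, $d_2$; there are $\lle1$ choices. Put $k=a_2b_1-jb_2$. Then
\[
d_1=\frac{b_2c-jd_2}{a_2},\qquad b_1=\frac{k+jb_2}{a_2},
\]
and \eqref{eq:det} becomes
\begin{equation}\label{eq:tern0}
a_2\ell_0l+d_2j^2+a_2r=-ck.
\end{equation}
Conversely, a solution of \eqref{eq:tern0} gives a matrix \eqref{eq:matrix} exactly when $j$, $c$, $k$ satisfy certain congruences modulo $|a_2||\varrho|^2$, and these do not involve $l$.

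Fix the residue class of $j$, and remove the dependence of $\varOmega^0/\sqrt l$ on $l$ by partial summation. In view of \eqref{eq:sizes} and \eqref{eq:Omega0}, we are left with $Q^{O(1)}T^{-3}$ times sums of the form in Lemma \ref{lem:tern}. Here $y(n)$ is a sum with bounded coefficients over the pairs $c$, $k$ with $ck=-n$. Only $|n|\ll Q^{O(1)}T^2$ occur, and we have $y(0)\lle T$ and $y(n)\lle1$ otherwise. By that lemma, $P^\flat$ contributes $\lle1/Q+Q^{O(1)}T^{-\vartheta/2}$ to \eqref{eq:prop3}.

\section{Estimates for the Non-real Moduli}\label{sec:nonreal}

\subsection{Application of the Summation Formula}
For $c_2\neq0$, \eqref{eq:range} forces $y\gg T^{-5\eta}$. With a negligible error, we truncate the integral defining $H_y$ at $|s|=T^\eta$, and we insert a smooth factor $\chi(y)$ in \eqref{eq:P}. We take $\chi$ supported on $[T^{-7\eta},T^{2\eta}]$ and equal to $1$ on $[T^{-6\eta},T^\eta]$, with $y^j\chi^{(j)}(y)\ll1$.

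Put $U=T^2/q$, so that $1\lle U$. With $y=x^2$, the Bessel factor in $H_y$ is $J_0(xX)$, where
\begin{equation}\label{eq:X}
X^2=16\pi^2T^2\Big(\frac{\ell c_2^2}{q^2}+\frac{\ell\sinh^2(s/T)}q\Big),\qquad U\lle X\lle U.
\end{equation}
By Lemma \ref{lem:Vor}, $P^1$ is the sum of its polar terms and
\begin{equation}\label{eq:dual1}
\frac{2\kappa|\varrho|^2}{T^2}\sum_c\ \sum_{\text{classes},\ m'n'\neq0}\varOmega^1(\ell;c,r),
\end{equation}
where, with $uv=(\ell c_2^2+rq)/q^2$ as in \eqref{eq:key},
\[
\varOmega^1(\ell;c,r)=U\int_{-T^\eta}^{T^\eta}\int_0^\infty\chi(x^2)g_{x^2}(s)J_0(xX)\SK(uvT^2x^2)\,\nd x\,\nd s.
\]

We shall use the following standard facts. For $x>0$, both $J_0(x)$ and $Y_0(x)$ have the form $\sum_\pm e^{\pm ix}W_\pm(x)$ with $x^jW_\pm^{(j)}(x)\ll(1+|\log x|)(1+x)^{-1/2}$. Also $x^jK_0^{(j)}(x)\ll(1+|\log x|)(1+x)^{-A}$.

\subsection{The Polar Terms}
A polar term occurs only if $m'n'=0$ for some class. By \eqref{eq:key} this requires $q\,|\,\ell c_2^2$, which leaves $\lle1$ moduli for each $\ell$. The residue has the form $\int\varPsi(x)(C_0\log x+C_1)\nd x$. To bound $C_0$ and $C_1$, write
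\[
\mathcal D(s)=q^{-2s}\sum_{m,n\leqslant q}S_\nu(m,n;c/\varrho)\,\zeta(s,m/q)\,\zeta(s,n/q).
\]
The constant term of $\zeta(s,x)$ at $s=1$ is $O(1/x)$, so \eqref{eq:Weil} gives $C_0,C_1\lle|c/\varrho|$. The contribution of $c$ to $P^1$ is therefore $\lle|\varrho|/\sqrt q$. By \eqref{eq:X} and partial integration, it is negligible unless $U\lle1$. Hence the polar terms are $\lle|\varrho|/T$ in total.

In the setting of Proposition \ref{prop} (3), they are negligible unless $\ell_0lc_2^2=|r|q$ with $|r|\lle1$. This happens for $\lle T$ values of $l$. By \eqref{eq:sizes}, they contribute $\ll Q^{O(1)}/T$ to \eqref{eq:prop3}.

\subsection{Bounds for $\varOmega^1$}

\begin{lem}\label{lem:Omega1}
Let $\ell c_2^2+rq$ be a non-zero integer. Then $\varOmega^1\lle1$. Moreover, for an absolute constant $B$, the terms of \eqref{eq:dual1} with $|r|>T^{B\eta}$ are negligible in total.
\end{lem}

\begin{proof}
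We first count classes. Adding $c$ to $a$ adds $c_2$ to $a_2$, and likewise for $d$. So each class has a unique representative with
\begin{equation}\label{eq:rep}
0\leqslant a_2,d_2<|c_2|.
\end{equation}
It is determined by $c$, $a_2$, $d_2$, $m'$, $n'$. Thus there are at most $2c_2^2\,\tau(|\ell c_2^2+rq|)$ classes with given $c$ and $r$.

Let $X'=4\pi T\sqrt{uv}$, which is real or imaginary. By \eqref{eq:X},
\[
X'^2-X^2=16\pi^2U\big(r-\ell\sinh^2(s/T)\big),\qquad\ell\sinh^2(s/T)\lle1.
\]
For $|r|>T^{B\eta}$ with $B$ large, we have $X+|X'|\lle U\sqrt{|r|}$, and hence $\sqrt{|r|}\lle|X'-X|$. If $uv>0$, the $x$-integral has the phases $(\pm X\pm X')x$, and we integrate by parts. If $uv<0$, either $\sqrt{|r|}\lle|X'|$ and $K_0$ decays, or $\sqrt{|r|}\lle X$ and we integrate by parts. In each case we gain any power of $T^{O(\eta)}/\sqrt{|r|}$. Together with the count above, this proves the second assertion.

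For $|r|\leqslant T^{B\eta}$ we have $X'^2-X^2\lle U$. So either $U\lle1$, or $X'$ is real and $X'\asymp X$. In both cases the product of the two Bessel functions is $\lle1/U$.
\end{proof}

For given $c_2$, the condition $c\in\varrho\SO$ places $c_1$ in one residue class modulo $|\varrho|^2$. Consequently the terms of \eqref{eq:dual1} with $c_1$ in an interval of length $C$ contribute
\begin{equation}\label{eq:interval}
\lle(|\varrho|^2+C)/T^2,
\end{equation}
and the interval may depend on $c_2$ and $r$. As $|\varrho|^2\lle T$ by Lemma \ref{lem:adm}, we get $P^1\lle|\varrho|/T$. Together with \eqref{eq:Pflat-triv}, this proves Proposition \ref{prop} (2).

\subsection{Summation over $l$}
Let $\nu=\nu_0l$ as in Proposition \ref{prop} (3), and put $k=\ell c_2^2+rq$. We discard from \eqref{eq:dual1} the terms with $|c_1|\leqslant T/Q$. We also insert a fixed smooth function of $kQ^2/T^2$ which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.

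This factor does not affect the terms with $r=0$. For $r\neq0$ it only affects $c_1$ in two intervals of length $O(T/Q)$. By \eqref{eq:xi} and \eqref{eq:interval}, the two changes cost $\lle1/Q$ in \eqref{eq:prop3}.

For the remaining terms $U\leqslant Q^2$ and $|k|\geqslant T^2/Q^2$. Let $\varOmega$ be the new weight, regarded as a function of the real variable $\ell$. Differentiation under the integral sign gives
\[
\varOmega\lle1,\qquad\ell\,\partial\varOmega/\partial\ell\ll Q^{O(1)}.
\]

Choose the representatives \eqref{eq:rep} and fix $a_2$, $b_2$, $c_2$, $d_2$. Since $|r|\lle1$, there are $\lle1$ choices. The real part of the matrix is recovered from $c_1$, $m'$, $n'$ by
\[
a_1=\frac{a_2c_1-m'}{c_2},\qquad d_1=\frac{d_2c_1-n'}{c_2},\qquad b_1=\frac{a_1d_2+a_2d_1-b_2c_1}{c_2}.
\]
The resulting matrix lies in $\varrho\,\mathrm M_2(\SO)$ exactly when $c_1$, $m'$, $n'$ satisfy certain congruences modulo $c_2^2|\varrho|^2$, which do not involve $l$. Its determinant is $\ell_0l$ exactly when
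\begin{equation}\label{eq:tern1}
\ell_0c_2^2\,l+rc_1^2+rc_2^2=m'n'.
\end{equation}
We fix the residue classes of $c_1$, $m'$, $n'$ and apply partial summation in $l$. This leaves $Q^{O(1)}T^{-3}$ times sums of $\xi_h(l)x(c_1)$ over the solutions of \eqref{eq:tern1} with $m'n'\neq0$, where $|x(c_1)|\leqslant1$ and $l$ lies in an interval.

If $r\neq0$, such a sum is $\ll Q^{O(1)}T^{3-\vartheta/2}$ by Lemma \ref{lem:tern}. If $r=0$, we apply Lemma \ref{lem:Mob} (2) for each $c_1$ and obtain the bound $\lle T^{3-\vartheta}$. This completes the proof of Proposition \ref{prop}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Set-up}
Let $w\geqslant0$ be non-zero. Let $Y$ be the square of a fixed non-zero admissible Hecke polynomial; it will serve to remove the harmonic weights. Take $y_0$ so large that $Y$ only involves primes dividing $\varPi$. With the notation of \S\ref{sec:reductions}, our mollifier is the Hecke polynomial
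\[
M=K\sum_{(l,\varPi)=1}\frac{\mu(l)\lambda(l)}{\sqrt l}\varphi_T(l),\qquad K=\prod_{p|\varPi}L_p(1/2)^{-1}.
\]
By the Cauchy inequality,
\begin{equation}\label{eq:Cauchy}
\SA_w[YML]^2\leqslant\SA_w[Y\mathbf 1_{L\neq0}]\cdot\SA_w[YM^2L^2].
\end{equation}

\subsection{Application of Proposition \ref{prop}}

\begin{lem}\label{lem:errors}
For every $\varDelta<1$ we have
\[
\SA_w[YML]=\SM_1(YM)+o(1),\qquad\SA_w[YM^2L^2]=\SM_2(YM^2)+o(1).
\]
Under {\rm(Z)}, the same holds for some $\varDelta>1$ depending only on $\varTheta$.
\end{lem}

\begin{proof}
We begin with the second moment. Let $h$ be the greatest common divisor of the two variables in $M^2$. Then
\[
YM^2=\sum_{(h,\varPi)=1}\frac{\mu(h)^2}h\,YK^2\lambda(h)^2\sum_l\frac{\xi_h(l)}{\sqrt l}\lambda(l).
\]
Here $YK^2\lambda(h)^2$ is a combination, with bounded coefficients, of $O(h^\ve)$ symbols $\lambda(\nu_0)$. Each $\nu_0$ is admissible and divides $h^2$ times a fixed power of $\varPi$. Hence $\ell_0\ll h^2$, $|\varrho|\ll\sqrt h$, and $\ell(\nu_0l)\ll T^{2\varDelta}$.

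By Proposition \ref{prop} (1), the terms with $\ell\leqslant T^{2-10\eta}$ give an error $O(T^{-\eta})$. If $\varDelta<1$ and $\eta$ is small, there are no other terms.

Now assume (Z) and let $\varDelta=1+\eta/3$. By \eqref{eq:xi} and Proposition \ref{prop} (2), the other terms with $h>Q$ give an error $\lle\sum_{h>Q}h^{-3/2}$. For $h\leqslant Q$ we use Proposition \ref{prop} (3). The total is
\[
\lle Q^{-1/2}+Q^{O(1)}T^{-\vartheta/2}.
\]
This is $o(1)$ if we first take $Q$ to be a small power of $T$ in terms of $\vartheta$, and then take $\eta$ sufficiently small.

For the first moment, the twists are $\nu=\nu_0l$ with $\nu_0$ in a fixed finite set and $l\leqslant T^\varDelta$. We argue as in \S\ref{sec:red}, starting from
\[
\Lambda_f(0)=\frac2{2\pi i}\int_{(3)}\Lambda_f(u)G(u)\frac{\nd u}u.
\]
This leads to a sum of $\SA_{w_m^*}[\lambda(m)\lambda(\nu)]/\sqrt m$ over $m\leqslant T^{1+\eta}$, where the weights $w_m^*$ are independent of $\nu$ and have derivatives $\lle1$. The Eisenstein part and the later terms of \eqref{eq:Stirling} are $\lle T^{-3/2}$. After moving to $\Re(u)=-1$, the diagonal part is
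\[
\SM_1(\nu)+\mathbf 1_{\nu\in\BZ}|\nu|^{-1/2}D_1(|\nu|/T),\qquad D_1(y)\ll y,\quad D_1'(y)\ll1.
\]
The off-diagonal part is
\[
\frac\kappa T\sum_m\frac1{\sqrt m}\sum_c\frac{S(m,\nu_0l;c)}{|c|^2}H_{w_m^*}\Big(\frac{2\pi\sqrt{m\ell_0l}}{\varrho c}\Big),
\]
where by Lemma \ref{lem:H} (1) we may assume that $|c|\lle1$ and that $\varrho c$ is real.

The error for each $\nu$ is thus $\lle T^{-1/2}$. The total error is $\lle T^{(\varDelta-1)/2}$, which suffices for $\varDelta<1$. For $\varDelta=1+\eta/3$, observe that the Kloosterman sum has period $|c|^2\lle1$ in $l$, and that $l\,\partial/\partial l$ applied to the kernel is $\lle1$. By \eqref{eq:BH} and partial summation in $l$, the total error is then $\lle T^{\theta-1}$, with $\theta<1$ as in Appendix \ref{app}.
\end{proof}

\subsection{Evaluation of the Main Terms}

\begin{lem}\label{lem:mainterms}
Put $C_\varphi=\varphi(0)-\varphi'(0)$. As $T\to\infty$,
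\begin{align*}
\SM_1(YM)&\to\widetilde w(3)\,\BE[Y]\,C_\varphi,\\
\SM_2(YM^2)&\to\widetilde w(3)\,\BE[Y]\,A_0\Big(C_\varphi^2+\frac13\int_0^\infty\varphi''(x)^2\nd x\Big),
\end{align*}
where $A_0$ depends only on $y_0$ and tends to $1$ as $y_0\to\infty$.
\end{lem}

\begin{proof}
We use the Fourier method for smooth sieve weights, as in \cite[Lemma 4.1]{Po}. Write $\varphi(x)=\int_\BR\widehat\varphi(t)e^{-(1+it)x}\nd t$ with $\widehat\varphi$ a Schwartz function. Put
\[
\alpha=\frac a{\log T},\quad\beta=\frac b{\log T},\quad u=\frac{1+it}{\log T},\quad v=\frac{1+it'}{\log T},
\]
with $|a|=1/4$ and $|b|=1/2$. By holomorphy, the values \eqref{eq:M} are the averages of the corresponding sums over these circles. By independence and \eqref{eq:B},
\begin{align*}
B_{YM}(\alpha)&=B_{YK}(\alpha)\int\widehat\varphi(t)\prod_{p>y_0}\big(1-p^{-1-\alpha-u}\big)\nd t,\\
B_{YM^2}(\alpha,\beta)&=B_{YK^2}(\alpha,\beta)\iint\widehat\varphi(t)\widehat\varphi(t')\prod_{p>y_0}F_p\ \nd t\,\nd t',
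\end{align*}
where
\[
F_p=1-\frac{(p^{-\alpha}+p^{-\beta})(p^{-u}+p^{-v})}p+\frac1{p^{1+u+v}}+O(p^{-9/5}).
\]
The choice of $K$ gives
\[
B_{YK}(0)=\BE[Y]\prod_{p\leqslant y_0}(1-1/p),\qquad B_{YK^2}(0,0)=\BE[Y]\prod_{p\leqslant y_0}(1-1/p)^3.
\]

The Euler products are $O((\log T)^5)$, so we may restrict to $|t|,|t'|\leqslant\sqrt{\log T}$. In this range, the first product times $B_{YK}$ is $(\BE[Y]+o(1))/\zeta(1+\alpha+u)$. The second product times $B_{YK^2}$ is
\[
\frac{(\BE[Y]A_0+o(1))\,\zeta(1+u+v)}{\zeta(1+\alpha+u)\zeta(1+\beta+u)\zeta(1+\alpha+v)\zeta(1+\beta+v)},
\]
with $A_0=\prod_{p>y_0}(1+O(p^{-9/5}))$. Replacing each $\zeta(1+s)$ by $1/s$ and integrating, we obtain, uniformly on the circles,
\[
\frac{R_{YM}(\alpha)}{\widetilde w(3)\BE[Y]}\to e^a\,\frac{a\varphi(0)-\varphi'(0)}{2a},\qquad
\frac{R_{YM^2}(\alpha,\beta)}{\widetilde w(3)\BE[Y]A_0}\to\frac{e^{a+b}N(a,b)}{4ab(a+b)},
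\]
where
\[
N(a,b)=\int_0^\infty\big(\varphi''-(a+b)\varphi'+ab\varphi\big)^2\nd x.
\]
The first assertion follows on summing over $\pm a$ and letting $a\to0$.

For the second, let $I_j=\int_0^\infty(\varphi^{(j)})^2\nd x$ and $s=a+b$. Partial integration gives $N=N_0+sN_1$, where
\begin{align*}
N_0&=I_2+(a^2+b^2)I_1+a^2b^2I_0-2ab\,\varphi(0)\varphi'(0),\\
N_1&=\varphi'(0)^2+ab\,\varphi(0)^2.
\end{align*}
The sum over the four signs, evaluated at the origin, is the coefficient of $ab$ in $N_0\sinh(s)/s+N_1\cosh s$. This coefficient is $I_2/3+C_\varphi^2$.
\end{proof}

Since $C_\varphi=\int_0^\varDelta(1+x)\varphi''(x)\nd x$, we let $\varphi''$ approach $1+x$ in $L^2(0,\varDelta)$. Then $C_\varphi$ and $I_2$ both approach $((1+\varDelta)^3-1)/3$. Letting also $y_0\to\infty$, we deduce from \eqref{eq:Cauchy} that
\begin{equation}\label{eq:harmonic}
\liminf_{T\to\infty}\SA_w[Y\mathbf 1_{L\neq0}]\geqslant\Big(1-\frac1{(1+\varDelta)^3}\Big)\widetilde w(3)\,\BE[Y],
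\end{equation}
for every $\varDelta$ allowed in Lemma \ref{lem:errors}.

\subsection{Removal of the Harmonic Weights}
Following the idea of Kowalski and Michel \cite{KM}, we approximate $W_f=L(1,\Ad f)$ by a Dirichlet polynomial. Recall that
\[
L(s,\Ad f)=\zeta_\BF(2s)\sum_{(\nu)}\lambda_f(\nu^2)|\nu|^{-2s}.
\]
As $\BF$ has no unramified quadratic extension, this function is entire \cite{GJ}. It satisfies the convexity bound $L(s,\Ad f)\ll|s|^{O(1)}t_f^{1+\ve}$ on $\Re(s)=1/2$ (see \cite{Br}). A contour shift gives, for $t_f\asymp T$,
\[
W_f=\sum_{(\nu)}\frac{\lambda_f(\nu^2)}{|\nu|^2}V_0\Big(\frac{|\nu|^2}{T^{2+\eta}}\Big)+O(T^{-\eta/3}),
\]
where $V_0(y)=\frac1{2\pi i}\int_{(2)}\zeta_\BF(2+2s)\Gamma(s)y^{-s}\nd s$. The function $V_0$ is bounded, decays rapidly, and tends to $\zeta_\BF(2)$ as $y\to0$. We may truncate the sum at $|\nu|^2\leqslant T^{2+2\eta}$.

For fixed $R$, let $W_R=\zeta_\BF(2)\sum_{(\nu):|\nu|^2\leqslant R}\lambda(\nu^2)/|\nu|^2$. We open the square in $\SA_w[(W-W_R)^2]$ and apply Corollary \ref{cor:orth}. The error terms add up to
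\[
\lle\frac1T\sum_{(\nu_1),(\nu_2)}\frac{|(\nu_1,\nu_2)|^2}{|\nu_1\nu_2|^2}\lle\frac1T,
\]
and hence $\limsup\SA_w[(W-W_R)^2]\ll1/R$.

In the model of \S\ref{sec:model}, $W_R$ converges in $L^2$ as $R\to\infty$, and the limit has expectation $\zeta_\BF(2)$. This limit is also the $L^2$-limit of the partial Euler products. Each of these is a positive continuous function of finitely many variables $\lambda(\pi^2)$, with $\pi$ prime, so it is a uniform limit of squares of polynomials in them. By Corollary \ref{cor:orth}, $\SA_w[X]\to\widetilde w(3)\BE[X]$ for every fixed Hecke polynomial $X$. Thus for any $\ve>0$ there is a square $Y$ of an admissible Hecke polynomial such that
\[
\limsup_{T\to\infty}\SA_w[\,|W-Y|\,]\leqslant\ve,\qquad|\BE[Y]-\zeta_\BF(2)|\leqslant\ve.
\]

\subsection{Conclusion}
It follows that $\SA_w[W]\to\zeta_\BF(2)\widetilde w(3)$, and that \eqref{eq:harmonic} holds with $Y$ and $\BE[Y]$ replaced by $W$ and $\zeta_\BF(2)$. Since $\omega_fW_f$ is a constant, these are statements about unweighted sums over $\SB$.

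The first statement, summed over dyadic ranges, gives the asymptotic for $\#\{f\in\SB:t_f\leqslant T\}$. In the second we let $w$ increase to the characteristic function of $(0,1)$. We arrive at
\[
p_{\As}\geqslant1-(1+\varDelta)^{-3}.
\]
Letting $\varDelta\to1^-$ proves Theorem \ref{thm1}. Under (Z), Lemma \ref{lem:errors} allows some $\varDelta>1$, which proves Theorem \ref{thm2}.

\appendix

\section{Sums of the M\"obius Function}\label{app}

We assume (Z) in this appendix. By a theorem of Baker and Harman \cite{BH}, there is $\theta\in(1/2,1)$, depending only on $\varTheta$, such that $\sum_{n\leqslant X}\mu(n)e(nx)\ll X^\theta$ uniformly for real $x$. As $\mu(n)\mathbf 1_{(n,N)=1}=\sum_{k|(n,N^\infty)}\mu(n/k)$, it follows that
\begin{equation}\label{eq:BH}
\sum_{n\leqslant X,\ (n,N)=1}\mu(n)e(nx)\ll X^\theta N^\ve.
\end{equation}
By averaging over additive characters, we may also impose a linear congruence on $n$.

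\begin{lem}\label{lem:Mob}
Let $\vartheta=(1-\theta)/2$, and let $\mathcal I$ be any interval.

{\rm(1)} Uniformly for real $x$, we have $\sum_{l\in\mathcal I}\xi_h(l)e(lx)\lle T^{2-\vartheta}$.

{\rm(2)} Uniformly for $1\leqslant k_0\leqslant T$, and for all $N$, $m_0$, $n_0$, we have
\[
\sum_{l\in\mathcal I}\xi_h(l)\,\#\big\{(m,n)\in\BZ^2:mn=k_0l,\ m\equiv m_0,\ n\equiv n_0\ (\mathrm{mod}\,N)\big\}\lle T^{2-\vartheta}.
\]
\end{lem}

\begin{proof}
For (1), open $\xi_h(l)$, fix $l_2$, and apply \eqref{eq:BH} and partial summation to the $l_1$-sum. This gives the bound $\lle T^{1+\theta}$.

For (2), we may assume $m,n>0$ after changing the signs of $m_0$ and $n_0$. Put $k_1=(m,k_0)$ and $k_2=k_0/k_1$. As $l$ is square-free, we may write uniquely
\[
m=k_1m_1m_2,\qquad n=k_2n_1n_2,\qquad l_1=m_1n_1,\qquad l_2=m_2n_2.
\]
The variables $m_1$, $m_2$, $n_1$, $n_2$ are pairwise coprime and prime to $h\varPi$, with $(m_1m_2,k_2)=1$, and each is weighted by $\mu$. Their product is at most $X=T^{2+\eta}$.

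Fix $k_1$ and the three smallest of these variables, with ties broken in a fixed order. Their product $j$ is at most $X^{3/4}$. The largest variable runs over a sub-interval of $[1,X/j]$, subject to a coprimality condition and a linear congruence. By \eqref{eq:BH} and partial summation, the whole sum is
\[
\lle\sum_{j\leqslant X^{3/4}}(X/j)^\theta\lle T^{2-\vartheta}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:tern}
Let $Q$ be as in Proposition \ref{prop}, and let $\mathcal I$ be an interval. Let $k_1$, $k_2$, $k_3$ be integers with $k_1k_2\neq0$. Suppose that $|x(j)|\leqslant1$, and that $y$ is finitely supported on $\BZ$ with $\sum|y(n)|^2\ll Q^{O(1)}T^2$. Then
\[
\sum_{l\in\mathcal I}\ \sum_{|j|\leqslant TQ}\xi_h(l)\,x(j)\,y(k_1l+k_2j^2+k_3)\ll Q^{O(1)}T^{3-\vartheta/2}.
\]
\end{lem}

\begin{proof}
On $\BR/\BZ$ define
\[
F_1(t)=\sum_{l\in\mathcal I}\xi_h(l)e(k_1lt),\quad F_2(t)=\sum_{|j|\leqslant TQ}x(j)e(k_2j^2t),\quad F_3(t)=\sum_ny(n)e(-nt).
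\]
The sum equals $\int_0^1F_1F_2F_3\,e(k_3t)\,\nd t$, so it is at most $\|F_1\|_4\|F_2\|_4\|F_3\|_2$ in absolute value. By Lemma \ref{lem:Mob} (1) and Parseval's identity,
\[
\|F_1\|_4^4\leqslant\|F_1\|_\infty^2\|F_1\|_2^2\lle T^{6-2\vartheta},\qquad\|F_3\|_2\ll Q^{O(1)}T.
\]
Finally, $\|F_2\|_4^4$ is at most the number of solutions of $j_1^2+j_2^2=j_3^2+j_4^2$ with all $|j_i|\leqslant TQ$, which is $\lle(TQ)^2$.
\end{proof}

\end{document}
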